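\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\ddc}{dd^c}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}
\title[Critical Moser--Trudinger inequalities]{Critical Moser--Trudinger inequalities at log terminal singularities}
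\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We establish the Moser--Trudinger inequality for the complex Monge--Amp\`ere energy at the critical coefficient in the presence of arbitrary isolated log terminal singularities. The coefficient is determined by the least normalized volume of a singular point. We obtain both the exponential and the logarithmic form, together with a volume--capacity inequality that has the optimal exponent and no polynomial factor. This settles the endpoint of the range conjectured by Guedj and Trusiani, whose interior was obtained by Darvas and Zhang. The proof starts from a lower bound for weighted Bergman kernels, valid at every log terminal point, which we prove by degenerating the singularity to a Calabi--Yau cone. A two-constants argument spreads this bound to a neighborhood of the point, and a trace estimate turns it into an integral inequality.
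\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A Moser--Trudinger inequality controls exponential integrals of a function by its energy. The largest admissible coefficient in the exponent marks the loss of compactness in the related variational problems. In K\"ahler geometry it governs the existence of Einstein metrics with positive curvature. Locating this coefficient is one problem. Proving the inequality at the coefficient itself, as Moser \cite{M71} did for the $n$-Laplace operator, is another.

A relatively compact open subset $\Omega$ of an $n$-dimensional normal complex space is \emph{hyperconvex} if it has a negative continuous plurisubharmonic exhaustion. Let $\E_0(\Omega)$ be the class of bounded plurisubharmonic functions on $\Omega$ that tend to zero at the boundary and have finite Monge--Amp\`ere mass. With $\ddc=i\partial\bar\partial$, put
\[
 \E(u)=\frac1{n+1}\int_\Omega(-u)(\ddc u)^n .
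\]
For pseudoconvex domains in $\C^n$, Berman and Berndtsson \cite{BB22} proved
\begin{equation}\label{eq:flat}
 \int_\Omega\exp\left[\alpha\frac{(-u)^{\frac{n+1}n}}{\E(u)^{\frac1n}}\right]dV\le C
\end{equation}
for every $\alpha<\alpha_n=2\pi n(n+1)^{-1/n}$. Other approaches to \eqref{eq:flat} are in \cite{GKY13,WWZ20}. Deng, Wang, Wang and Zhou \cite{DWWZ26} recently reached $\alpha=\alpha_n$. Their proof rests on the classification of solutions of the mean field equation on the ball, which was also found by Chen and Ma \cite{CM26}.

\vskip 10pt

Limits of K\"ahler--Einstein manifolds have log terminal singularities, and at such points the coefficient changes. Let $X\subset\C^m$ be a normal affine variety of dimension $n\ge2$ such that $\ell K_X$ is Cartier for some $\ell\geq1$. A measure $\mu$ on $X$ is \emph{adapted} if locally
\begin{equation}\label{eq:adapted}
 \mu=e^{-g}|\sigma|^{2/\ell},
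\end{equation}
where $\sigma$ generates $\ell K_X$ and $g$ is continuous. We assume throughout that $X$ is \emph{log terminal}, which means that adapted measures are locally finite. Li's \emph{normalized volume} \cite{Li18} of a point $x\in X$ is given by Liu's formula \cite{Liu18}
\begin{equation}\label{eq:nvol}
 \nvol(x)=\inf_{\mathfrak a}\ \lct(\mathfrak a)^n\,e(\mathfrak a).
\end{equation}
Here $\mathfrak a$ ranges over the ideals primary to the maximal ideal at $x$, $\lct$ is the log canonical threshold, and $e$ is the multiplicity. One has $0<\nvol(x)\le n^n$, with equality exactly at smooth points \cite{LiuX19}. Set
\[
 \Lambda(x)=\left(\frac{2\pi(n+1)}n\right)^n\nvol(x).
\]
At a smooth point this is $\Lambda_0=[2\pi(n+1)]^n$, the critical mass of \cite{BB22,DWWZ26}.

Guedj and Trusiani \cite{GT23} studied positively curved K\"ahler--Einstein metrics near an isolated log terminal singularity $x$. They showed that the logarithmic Moser--Trudinger inequality fails for masses above $\Lambda(x)$, and conjectured that $\Lambda(x)$ is the threshold. They verified this under an additional hypothesis on the singularity, which Darvas and Zhang \cite{DZ26} have removed. These results concern masses strictly below $\Lambda(x)$. We prove the inequality at the critical mass.

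\subsection{Sharp Moser--Trudinger inequalities}
Let $\mu$ be an adapted measure and let $\Omega\Subset X$ be hyperconvex. We assume that
\begin{equation}\label{eq:standing}
 X\text{ is smooth along }\partial\Omega,\qquad
 \Sigma:=\Omega\cap X_{\mathrm{sing}}\ne\emptyset .
\end{equation}
Then $\Sigma$ is a compact analytic subset of $\C^m$, hence finite. By Artin's algebraization theorem \cite{Ar69}, every isolated log terminal singularity has a neighborhood of this kind. Define
\begin{equation}\label{eq:constants}
 \beta=2\pi\min_{x\in\Sigma}\nvol(x)^{\frac1n},\qquad
 \Lambda=\min_{x\in\Sigma}\Lambda(x)=\left(\frac{(n+1)\beta}n\right)^n .
\end{equation}
The constants $C$ in this introduction depend only on $X$, $\Omega$, $\mu$ and, in Theorem~\ref{thm:bergman}, the point $x$.

\begin{theorem}\label{thm:exp}
Assume \eqref{eq:standing}. Every nonzero $u\in\E_0(\Omega)$ satisfies
\[
 \int_\Omega\exp\left[\frac{\beta}{(n+1)^{\frac1n}}\,
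 \frac{(-u)^{\frac{n+1}n}}{\E(u)^{\frac1n}}\right]d\mu\le C.
\]
No larger coefficient is possible.
\end{theorem}

We deduce this from the logarithmic form.

\begin{theorem}\label{thm:log}
Assume \eqref{eq:standing}. Every $u\in\E_0(\Omega)$ satisfies
\begin{equation}\label{eq:log}
 \log\int_\Omega e^{-u}\,d\mu\le\frac{\E(u)}{\Lambda}+C.
\end{equation}
The coefficient $1/\Lambda$ cannot be decreased.
\end{theorem}

Thus the functional $-\E(u)+\lambda\log\int_\Omega e^{-u}d\mu$, with $\lambda>0$, is bounded above if and only if $\lambda\le\Lambda$. Its Euler--Lagrange equation is the mean field equation
\[
 (\ddc u)^n=\lambda\,\frac{e^{-u}\mu}{\int_\Omega e^{-u}d\mu},
 \qquad u|_{\partial\Omega}=0 .
\]
In the normalization $\lambda=(2\pi\gamma)^n$ of \cite{BB22}, the endpoint for a single singular point is $\gamma=\frac{n+1}n\nvol(x)^{1/n}$.

We do not assume that the singularity is a cone, that it is K-semistable, or that $u$ has any symmetry. For example, the singularity $z_1^2+z_2^2+z_3^2+z_4^k=0$ with $k\ge5$ has normalized volume $27/2$ \cite{Li18}, so $\Lambda=256\pi^3$. The Calabi--Yau cone responsible for this value is $\C\times(\C^2/\{\pm1\})$. It differs from the given germ, and its singularities are not isolated.

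\subsection{Volume--capacity inequalities}
For a compact set $K\subset\Omega$, let
\[
 \Capa(K,\Omega)=\sup\left\{\int_K(\ddc v)^n:\ v\in\PSH(\Omega),\ -1\le v\le0\right\}.
\]
In $\C^n$, the estimate of \cite{ACKPZ09} has the optimal exponent and a polynomial prefactor. Dinew, Guedj and Zeriahi \cite{DGZ16} asked whether the prefactor is needed, and it was removed in \cite{DWWZ26}. We show that it is not needed at singular points either.

\begin{theorem}\label{thm:cap}
Assume \eqref{eq:standing}. Every compact set $K\subset\Omega$ satisfies
\begin{equation}\label{eq:cap}
 \mu(K)\le C\exp\left(-\frac{\beta}{\Capa(K,\Omega)^{\frac1n}}\right).
\end{equation}
The constant $\beta$ cannot be increased.
\end{theorem}

\begin{corollary}\label{cor:sublevel}
Assume \eqref{eq:standing}. Let $u$ be a decreasing limit of functions in $\E_0(\Omega)$ of Monge--Amp\`ere mass at most $M$. Then
\[
 \mu\{u<-s\}\le C\exp\bigl(-\beta s\,M^{-\frac1n}\bigr),\qquad s>0 .
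\]
\end{corollary}

\subsection{The Bergman kernel and proof strategy}
The argument on the ball uses unitary symmetry and a Pohozaev identity, and a general singular germ has neither. The functional $\log\int e^{-u}d\mu$ is also not concave along geodesics unless a symmetry is imposed. We work instead with the weighted Bergman kernel
\[
 \K_u(z)=\sup_{0\neq f\in\mathcal O(\Omega)}\frac{|f(z)|^2}{\|f\|_u^2},
 \qquad \|f\|_u^2=\int_\Omega|f|^2e^{-u}\,d\mu .
\]
The following estimate does not require \eqref{eq:standing}.

\begin{theorem}\label{thm:bergman}
Let $\Omega\Subset X$ be hyperconvex and let $x\in\Omega$ be any point, possibly a nonisolated singular point. Every $u\in\E_0(\Omega)$ satisfies
\[
 -\log\K_u(x)\le\frac{\E(u)}{\Lambda(x)}+C.
\]
\end{theorem}

To prove it, we transport $u$ along the two-step degeneration of $(X,x)$ to a Calabi--Yau cone. Neither the energy nor the Bergman kernel increases, and on the cone the estimate can be read off from explicit solutions.

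The choice $f=1$ gives $-\log\K_u(x)\le\log\int e^{-u}d\mu$, so Theorem~\ref{thm:log} is the stronger statement. The difficulty is that $e^{-u}\mu$ may concentrate at points that tend to $x$ without being equal to $x$. We deal with this in three steps.

First, the strict inequality $\Lambda<\Lambda_0$ reduces the problem to functions bounded below by a fixed multiple of the logarithm of the distance to $\Sigma$. Second, for such functions a small value of $\K_u(z)$ persists on a disc whose radius is a fixed power of $|z-x|$. This disc has harmonic measure bounded below as seen from $x$, so Theorem~\ref{thm:bergman} passes from $x$ to $z$ with the same coefficient. Third, the integral of $\K_ue^{-u}$ is bounded, and this converts the pointwise bound into \eqref{eq:log}.

\smallskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} states the results that we use from pluripotential theory, K-stability and $L^2$ extension. Section~\ref{sec:families} studies the energy and the Bergman kernel in families. Theorem~\ref{thm:bergman} is proved in Section~\ref{sec:bergman}, and inequality \eqref{eq:log} in Section~\ref{sec:log}. Section~\ref{sec:exp} derives the remaining inequalities and shows that the coefficients are optimal.

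\section*{Acknowledgements and AI disclosure}
This paper was written by an AI system. Several ideas in it are borrowed. The use of Bergman kernels along geodesics for Moser--Trudinger inequalities is due to Berman and Berndtsson \cite{BB22}. It rests on Berndtsson's subharmonicity theorem \cite{B06}, which we derive from optimal extension as Guan and Zhou do \cite{GZ15}. Estimating a Bergman kernel by shrinking the domain follows Berndtsson and Lempert \cite{BL16}. Bounding a functional by degenerating to a K\"ahler--Einstein space is familiar for Fano manifolds; see \cite{Li17}. The passage from the logarithmic inequality to the other inequalities in Section~\ref{sec:exp} adapts \cite[Section~6]{DWWZ26}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Energy and subextension}
Bedford--Taylor theory extends to normal complex spaces \cite{Be82,D85}. Monge--Amp\`ere measures of locally bounded plurisubharmonic functions do not charge pluripolar sets, and in particular do not charge the singular locus. The following two facts therefore reduce to the regular locus, where they are standard \cite{GLZ19}.
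\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=2.8em]
\item If $u\le v$ are locally bounded and plurisubharmonic, then $(\ddc u)^n\le(\ddc v)^n$ on $\{u=v\}$.
\item If $f$ is bounded, upper semicontinuous and quasi-continuous, then the envelope $P(f)=\sup\{v\in\PSH:v\le f\}$ is plurisubharmonic, and $(\ddc P(f))^n$ is carried by $\{P(f)=f\}$.
\end{enumerate}

Let $\rho$ be a locally bounded plurisubharmonic exhaustion of $X$. We call $D=\{\rho<0\}$ a \emph{model domain} and set
\[
 \HH(D)=\{u\in\PSH(D):\ A\rho\le u\le0\text{ for some }A>0\}.
\]
The main example is $D=X\cap B_R$ with $\rho=|z|^2-R^2$. In that case $D$ is hyperconvex and $\HH(D)\subset\E_0(D)$.

A function $u\in\HH(D)$ extends plurisubharmonically to $X$ if we set it equal to $A\rho$ outside $D$. Two such extensions with the same $A$ agree off a compact set, so we may integrate by parts. Together with (P1), this gives the usual inequalities
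\begin{gather}
 \int_D(\ddc u)^n\le A^n\int_D(\ddc\rho)^n,\label{eq:mass}\\
 \int_D(v-u)(\ddc v)^n\le\E(u)-\E(v)\le\int_D(v-u)(\ddc u)^n
 \label{eq:convex}
\end{gather}
for $u,v\in\HH(D)$. In particular, $u\le v$ implies $\E(v)\le\E(u)$.

\begin{lemma}\label{lem:subext}
Let $D$ be a model domain and let $\Omega\Subset D$ be hyperconvex. For each $u\in\E_0(\Omega)$ there is $\tilde u\in\HH(D)$ with $\tilde u\le u$ on $\Omega$ and $\E(\tilde u)\le\E(u)$.
\end{lemma}
\begin{proof}
Let $f$ be the extension of $u$ by zero to $D$. It satisfies the hypotheses of (P2), because $u$ tends to zero at $\partial\Omega$. Put $\tilde u=P(f)$. For large $A$ we have $A\rho\le f$, so $\tilde u\in\HH(D)$. The measure $(\ddc\tilde u)^n$ is carried by $\{\tilde u=f\}$. The part of this set outside $\Omega$ does not contribute to the energy, since $\tilde u=0$ there. On the part inside $\Omega$, (P1) gives $(-\tilde u)(\ddc\tilde u)^n\le(-u)(\ddc u)^n$.
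\end{proof}

\subsection{Degenerations and Calabi--Yau cones}\label{subsec:degen}
Any two adapted measures are comparable on compact sets. Since $-\ell K_X$ is globally generated, we may and do assume that the weights $g$ in \eqref{eq:adapted} are plurisubharmonic.

Choose an affine embedding of $X$ in which $x=0$, and choose positive integers $w_i$, one for each coordinate. Write $t\cdot y=(t^{w_i}y_i)_i$, and let $\X$ be the closure of
\[
 \{(t,y):\ t\ne0,\ t\cdot y\in X\}.
\]
Denote its fibers over the $t$-line by $X_t$, and put $p(t,y)=t\cdot y$. The map $p$ identifies $X_t$ with $X$ for $t\ne0$, and sends $X_0$ to $x$. If the scheme-theoretic fiber $X_0$ is a normal variety, we say that $(X,x)$ \emph{degenerates} to $(X_0,0)$. In this case $\X$ is normal.

Let $\sigma$ be an algebraic generator of $\ell K_X$ near $x$. Regard $p^*\sigma$ as a rational section of the relative $\ell$-canonical sheaf, and let $\ell a$ be its order along the prime divisor $X_0$. Then $t^{-\ell a}p^*\sigma$ generates this sheaf near $X_0$. Hence the measures
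\begin{equation}\label{eq:mut}
 \mu_t=|t|^{-2a}\,p^*\mu\quad\text{on }X_t,\qquad t\neq0,
\end{equation}
extend to an adapted measure $\mu_0$ on $X_0$. The family $(\mu_t)$ has continuous plurisubharmonic local weights on $\X$.

We use the following combination of results from local K-stability.

\begin{theorem}\label{thm:stable}
For every $x\in X$ there are log terminal affine varieties $W$ and $Y$ such that $(X,x)$ degenerates to $(W,0)$ and $(W,0)$ degenerates to $(Y,0)$. Moreover, $Y$ carries an action of a compact torus $T$ fixing $0$ and a $T$-invariant locally bounded exhaustion $r\ge0$, with $r(0)=0$ and $r$ smooth on $Y_{\mathrm{reg}}\setminus\{0\}$, such that:
\begin{enumerate}
\item $\log r$ is plurisubharmonic, and $(\ddc\log r)^n=0$ off $0$;
\item $\mu_Y=(\ddc r^2)^n$ is an adapted measure, and
\[
 \mu_Y\{r^2<s\}=\left(\frac{2\pi}n\right)^n\nvol(x)\,s^n ;
\]
\item every $T$-invariant holomorphic function on $\{r<1\}$ is constant.
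\end{enumerate}
Every positive multiple of $r$ has the same properties.
\end{theorem}

The variety $W$ is the spectrum of the graded ring of the valuation that minimizes the normalized volume. By the stable degeneration theorem \cite{Bl18,Xu20,LX18,XZ25}, it is a K-semistable Fano cone of volume $\nvol(x)$. A nearby Koll\'ar component has the same graded ring \cite{LX18}, and its extended Rees algebra gives the first family.

By \cite{LWX21}, $W$ has an equivariant special degeneration to a K-polystable cone $Y$ of the same volume. Twisting the $\C^*$-action by a large integral Reeb vector makes all the weights positive, which gives the second family.

Finally, $r$ is the radius of a Ricci-flat K\"ahler cone metric on $Y$. Its existence is proved in \cite{CS19} for isolated singularities and in \cite{Li21} in general. For its smoothness on the regular locus, see \cite{N23}.

\subsection{Optimal extension}
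By normality, square integrable holomorphic functions on the regular part of an open set extend across the singular locus. For compact subsets $Q$ and weights $u\le0$ we have
\begin{equation}\label{eq:sup}
 \sup_Q|f|\le C_Q\|f\|_0\le C_Q\|f\|_u .
\end{equation}

We consider two kinds of families $\X$. The first is the product $\C\times X$, with $\mu_t=\mu$ and $\rho$ pulled back from a model domain. The second is a degeneration, with the measures \eqref{eq:mut} and $\rho=|y|^2-R^2$. In both cases put $D_t=X_t\cap\{\rho<0\}$. A subscript $t$ on a function denotes its restriction to $X_t$.

\begin{theorem}[\cite{Bl13,GZ15}]\label{thm:OT}
Let $U$ be a bounded plurisubharmonic function on $\D=\{\rho<0,\ |t|<1\}$, and let $k\ge0$ be an integer. Every square integrable $f\in\mathcal O(D_0)$ has an extension $F\in\mathcal O(\D)$ with
\[
 \frac{k+1}\pi\int_{|t|<1}|t|^{2k}
 \left(\int_{D_t}|F_t|^2e^{-U_t}d\mu_t\right)dA(t)
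 \le\int_{D_0}|f|^2e^{-U_0}d\mu_0 .
\]
\end{theorem}

This is the optimal extension theorem of \cite{GZ15} with gain function $c(s)=e^{-ks}$. That theorem is stated on Stein manifolds, and we apply it as follows. Choose a principal hypersurface $H$ that contains the singular loci of $\X$ and $X_0$ but does not contain $X_0$. Then $\D\setminus H$ is a Stein manifold, and $e^{-U}\mu_t$ defines a semipositive metric on its anticanonical bundle. The resulting $F$ extends across the generic points of $H$ by the $L^2$ bound, and then to $\D$ by normality.

\section{Energy and Bergman kernels in families}\label{sec:families}

\subsection{Subharmonicity of the energy}
\begin{lemma}\label{lem:subharmonic}
Let $S\subset\C$ be open, and let $U$ be plurisubharmonic on $\D=\{\rho<0,\ t\in S\}$. Suppose that $A\rho\le U\le0$ and $(\ddc U)^{n+1}=0$. Then $t\mapsto\E(U_t)$ agrees almost everywhere with a subharmonic function on $S$.
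\end{lemma}
\begin{proof}
Extend $U$ by $A\rho$ to a plurisubharmonic function $\Phi$ on $\{t\in S\}$, and put $\Psi=\max(\Phi,0)$. The current
\[
 \Theta=(\Psi-\Phi)\sum_{j=0}^n(\ddc\Phi)^j\wedge(\ddc\Psi)^{n-j}
\]
has proper support over $S$, and
\[
 \ddc\Theta=(\ddc\Psi)^{n+1}-(\ddc\Phi)^{n+1}.
\]
The right side vanishes on $\D$. Off $\D$ we have $\Phi=\Psi$, so it is nonnegative there by (P1). Thus $t_*\Theta$ is a subharmonic distribution.

The current $\Theta$ is carried by the open set $\D$, where it equals $(-U)(\ddc U)^n$. By Fubini's theorem, which holds for bounded plurisubharmonic functions by local regularization, $t_*\Theta$ is the function $(n+1)\E(U_t)$.
\end{proof}

\subsection{Geodesics}
The next lemma is well known for domains in $\C^n$; see \cite{BB22}.

\begin{lemma}\label{lem:geodesic}
Let $D$ be a model domain. Any $v_0,v_1\in\HH(D)$ can be joined by functions $v_s\in\HH(D)$, $0\le s\le1$, such that:
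\begin{enumerate}
\item $\|v_s-v_{s'}\|_\infty\le|s-s'|\,\|v_1-v_0\|_\infty$;
\item $\E(v_s)\le(1-s)\E(v_0)+s\E(v_1)$;
\item if $S\subset\C$ is open, $h:S\to(0,1)$ is harmonic and $\gamma:S\to D$ is holomorphic, then $\tau\mapsto\log\K_{v_{h(\tau)}}(\gamma(\tau))$ is subharmonic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=\|v_1-v_0\|_\infty$, and choose $A$ with $v_0,v_1\ge A\rho$. Write $s=\operatorname{Re}t$. On $\{0<s<1\}\times D$ define
\[
 U=P\bigl(\min\{0,\ v_0+bs,\ v_1+b(1-s)\}\bigr).
\]
This function is independent of $\operatorname{Im}t$, hence convex in $s$. It is at least $\max\{A\rho,\ v_0-bs,\ v_1-b(1-s)\}$. Setting $v_s=U_t$, we obtain (i) from these bounds and convexity.

Each of the three functions in the obstacle is plurisubharmonic and has zero $(n+1)$-fold Monge--Amp\`ere measure. By (P1) and (P2), $(\ddc U)^{n+1}=0$. The function $\E(v_s)$ is continuous by (i), \eqref{eq:mass} and \eqref{eq:convex}. It is therefore convex by Lemma~\ref{lem:subharmonic}, which proves (ii).

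For (iii), write $\kappa(\tau)=\K_{v_{h(\tau)}}(\gamma(\tau))$. It is continuous by (i) and \eqref{eq:sup}. Locally $h$ is the real part of a holomorphic function, so $v_{h(\tau)}(z)$ is plurisubharmonic in $(\tau,z)$. Take a small disc centered at $\tau_0$ and a function $f$ of unit norm that realizes $\kappa(\tau_0)$. Theorem~\ref{thm:OT} with $k=0$ gives an extension $F$ whose squared fiber norms have area average at most $1$. Now
\[
 \log|F(\tau,\gamma(\tau))|^2\le\log\kappa(\tau)+\log\|F_\tau\|^2_{v_{h(\tau)}} .
\]
The left side is subharmonic and equals $\log\kappa(\tau_0)$ at the center. Averaging and using Jensen's inequality, we obtain the submean inequality for $\log\kappa$.
\end{proof}

\subsection{Monotonicity under degeneration}
\begin{proposition}\label{prop:degeneration}
Suppose that $(X,x)$ degenerates to $(X_0,0)$. Let $\Omega\Subset X\cap B_R$ be a hyperconvex set containing $x=0$, and put $D_0=X_0\cap B_R$. For each $u\in\E_0(\Omega)$ there is $v\in\HH(D_0)$ with
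\[
 \E(v)\le\E(u),\qquad \K_v(0)\le\K_u(x),
\]
where $\K_v$ is computed on $D_0$ with the measure $\mu_0$.
\end{proposition}
\begin{proof}
Let $\tilde u\in\HH(X\cap B_R)$ be given by Lemma~\ref{lem:subext}, with $\tilde u\ge A(|z|^2-R^2)$. Put $\rho=|y|^2-R^2$ and $\D=\{\rho<0,\ |t|<1\}$. The map $p$ sends $\D$ into $X\cap B_R$. With $b=2AR^2\max_iw_i$, we have on $\D$
\[
 \tilde u\circ p\ge A\bigl(|t|^{2\max w_i}|y|^2-R^2\bigr)\ge A\rho+b\log|t| .
\]
The envelope $U=P\bigl(\min\{0,\ \tilde u\circ p-b\log|t|\}\bigr)$ on $\D$ therefore satisfies
\begin{equation}\label{eq:barriers}
 A\rho\le U\le0,\qquad
 \tilde u\circ p\le U\le\tilde u\circ p-b\log|t| .
\end{equation}
The obstacle vanishes near $t=0$. For $t\ne0$, the function $\tilde u\circ p-b\log|t|$ is plurisubharmonic and has zero $(n+1)$-fold Monge--Amp\`ere measure. Hence $(\ddc U)^{n+1}=0$ by (P1) and (P2).

We claim that $v=U_0$ has the required properties. Put $e(t)=\E(U_t)$, and let $\Phi$ be the extension of $U$ by $A\rho$.

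\begin{itemize}[leftmargin=1.5em,itemsep=6pt]
\item \textit{The energy near $|t|=1$.}
Identify $X_t$ with $X$ by $p$. By \eqref{eq:barriers}, as $|t|\to1$ the functions $\Phi_t$ converge locally uniformly on $X$ to the extension of $\tilde u$. Since
\[
 (n+1)e(t)=\int\bigl(\max(\Phi_t,0)-\Phi_t\bigr)(\ddc\Phi_t)^n
\]
and the supports lie in a fixed compact set, $e(t)\to\E(\tilde u)$.

The function $U$ is invariant under $(t,y)\mapsto(e^{i\theta}t,e^{-i\theta}\cdot y)$, so $e$ is radial. A radial subharmonic function on the disc is nondecreasing in $|t|$. Lemma~\ref{lem:subharmonic} thus gives $e(t)\le\E(\tilde u)\le\E(u)$ for almost every $t$.

\item \textit{The energy at $t=0$.}
It remains to show that $e(0)\le\liminf_{t\to0}e(t)$. By \cite[Theorem~5.5]{FN80}, there are smooth strictly plurisubharmonic functions $\Phi^j\downarrow\Phi$ on $\X\cap\{|t|<1\}$. The numbers
\[
 \varepsilon_j=\frac1j+\max\{\Phi^j:\ \rho\le0,\ |t|\le\tfrac12\}
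\]
decrease to zero. For $|t|<\frac12$, put $V^j=\max(\Phi^j-\varepsilon_j,A\rho)$ on $\D$. Then $V^j\ge U-\varepsilon_j$, and $V^j=A\rho$ near $\{\rho=0\}$. By \eqref{eq:mass} and \eqref{eq:convex},
\[
 \E(V^j_t)\le e(t)+C\varepsilon_j ,
\]
with $C$ independent of $t$ and $j$.

The integration currents $[X_t]$ converge to $[X_0]$, because $X_0$ is reduced. Locally $V^j$ is the restriction of a continuous plurisubharmonic function on the ambient space. It follows that $\E(V^j_t)\to\E(V^j_0)$ as $t\to0$. Finally, $V^j_0+\varepsilon_j$ decreases to $U_0$, so $\E(V_0^j)\to e(0)$. Letting $t\to0$ and then $j\to\infty$ proves the assertion.

\item \textit{The Bergman kernel.}
Let $f\in\mathcal O(D_0)$ satisfy $\|f\|_v=1$, and let $F$ be its extension from Theorem~\ref{thm:OT} with exponent $k$. Fix $r_0<1$ so close to $1$ that $p(D_t)\supset\Omega$ for $r_0<|t|<1$. For these $t$, \eqref{eq:mut} and \eqref{eq:barriers} give
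\[
 |F(t,0)|^2\le|t|^{2a-b}\,\K_u(x)\int_{D_t}|F_t|^2e^{-U_t}d\mu_t .
\]
The mean of $|F(t,0)|^2$ over each circle centered at $0$ is at least $|f(0)|^2$. Integrating over $r_0<|t|<1$ against $\frac{k+1}\pi|t|^{2k}dA$, we obtain
\[
 \bigl(1-r_0^{2k+2}\bigr)|f(0)|^2\le r_0^{-|2a-b|}\,\K_u(x).
\]
Let $k\to\infty$ and then $r_0\to1$. Taking the supremum over $f$ gives $\K_v(0)\le\K_u(x)$.\qedhere
\end{itemize}
\end{proof}

\section{The Bergman kernel inequality}\label{sec:bergman}

Write $H_n=\sum_{j=1}^n\frac1j$.

\subsection{Calabi--Yau cones}
\begin{proposition}\label{prop:cone}
Let $Y$, $r$ and $\mu_Y$ be as in Theorem~\ref{thm:stable}, and let $D=\{r<1\}$, with $\rho=r^2-1$. Every $u\in\HH(D)$ satisfies
\[
 -\log\K_u(0)\le\frac{\E(u)}{\Lambda(x)}+H_n+\log\mu_Y(D).
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:stable}(i), a function $\varphi(r^2)$ has Monge--Amp\`ere measure $(\varphi')^{n-1}(\varphi'+r^2\varphi'')\mu_Y$, just as on $\C^n$. For $\lambda>0$ take
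\[
 v_0=(n+1)\log\frac{1+\lambda r^2}{1+\lambda}\in\HH(D),
 \qquad
 \Lambda_\lambda=\Lambda(x)\left(\frac\lambda{1+\lambda}\right)^n .
\]
Radial integration with Theorem~\ref{thm:stable}(ii) gives
\begin{gather*}
 Z:=\int_De^{-v_0}d\mu_Y=(1+\lambda)\mu_Y(D),\qquad
 (\ddc v_0)^n=\Lambda_\lambda\,\nu,\quad \nu:=\frac{e^{-v_0}\mu_Y}Z,\\
 \E(v_0)=\Lambda(x)\int_0^\lambda\frac{s^n\,ds}{(1+s)^{n+1}}
 \ge\Lambda(x)\bigl[\log(1+\lambda)-H_n\bigr].
\end{gather*}
These are the formulas for the ball in \cite[Section~5]{DWWZ26}, with mass and energy multiplied by $\nvol(x)/n^n$. Averaging a holomorphic function $f$ over $T$ yields the constant $f(0)$ and does not increase $\|f\|_{v_0}$. Hence $\K_{v_0}(0)=1/Z$.

Join $v_0$ to $v_1=u$ by Lemma~\ref{lem:geodesic}. The function $\psi(s)=-\log\K_{v_s}(0)$ is concave and continuous on $[0,1]$. Testing with $f=1$ and using $\|v_s-v_0\|_\infty=O(s)$, we find
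\begin{align*}
 s\bigl(\psi(1)-\psi(0)\bigr)\le\psi(s)-\psi(0)
 &\le\log\int_De^{v_0-v_s}d\nu\\
 &\le\frac1{\Lambda_\lambda}\int_D(v_0-v_s)(\ddc v_0)^n+O(s^2).
\end{align*}
By \eqref{eq:convex} and Lemma~\ref{lem:geodesic}(ii), the last integral is at most $s(\E(u)-\E(v_0))$. Divide by $s$ and let $s\to0$. Since $\Lambda_\lambda<\Lambda(x)$, we obtain
\[
 \psi(1)\le\log Z+\frac{\E(u)-\E(v_0)}{\Lambda_\lambda}
 \le\log\mu_Y(D)+H_n+\frac{\E(u)}{\Lambda_\lambda}.
\]
Letting $\lambda\to\infty$ completes the proof.
\end{proof}

\subsection{Arbitrary log terminal points}
\begin{proof}[Proof of Theorem~\ref{thm:bergman}]
Apply Proposition~\ref{prop:degeneration} to the two degenerations in Theorem~\ref{thm:stable}, each time with a sufficiently large ball. We obtain a hyperconvex set $\Omega'\Subset Y$ and an adapted measure $\mu'$ on $Y$, both independent of $u$. We also obtain $v\in\E_0(\Omega')$ with $\E(v)\le\E(u)$ and $\K_v(0)\le\K_u(x)$.

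Rescale $r$ so that $\Omega'\Subset D=\{r<1\}$, and let $\tilde v\in\HH(D)$ be given by Lemma~\ref{lem:subext}. Since $\mu'\le C\mu_Y$ on $\Omega'$ and $\tilde v\le v$, we have $\K_{\tilde v}(0)\le C\K_v(0)$. Proposition~\ref{prop:cone} applied to $\tilde v$ proves the theorem.
\end{proof}

\subsection{Smooth points}\label{subsec:smooth}
From now on we assume \eqref{eq:standing}. Fix an embedding $X\subset\C^m$ and a radius $R$ with $\Omega\Subset B_{R/4}$. Put
\[
 D=X\cap B_R,\qquad d(z)=\prod_{x\in\Sigma}\frac{|z-x|}{2R}.
\]
Then $\log d$ is plurisubharmonic and negative on $D$. On $\overline\Omega$, the function $d$ is comparable to the distance to $X_{\mathrm{sing}}$. All Bergman kernels and norms are now computed on $D$.

At smooth points we need to know how the constant in Theorem~\ref{thm:bergman} depends on the point.

\begin{proposition}\label{prop:smooth}
There are $c,L>0$ such that
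\[
 \K_u(z)\ge c\,d(z)^L\exp\left(-\frac{\E(u)}{\Lambda_0}\right),
 \qquad u\in\HH(D),\quad z\in\Omega\setminus\Sigma .
\]
\end{proposition}
\begin{proof}
Let $\theta$ be the density of $\mu$ with respect to the Euclidean volume of $X_{\mathrm{reg}}$. Near a singular point, $1/\theta$ is comparable to $\sum_I|J_I|^{2/\ell}$, where $(dz_I)^{\otimes\ell}=J_I\sigma$ and $I$ runs over the $n$-tuples of coordinates. The holomorphic functions $J_I$ have no common zero on $X_{\mathrm{reg}}$. By the \L ojasiewicz inequality, $\theta\le Cd^{-L}$ on $\Omega$ for some $L$.

Translate $z$ to the origin and give every coordinate weight $1$. Then $(X,z)$ degenerates to the tangent space $T_zX\cong\C^n$, with $a=n$ and $\mu_0=\theta(z)\,dV$. Apply Proposition~\ref{prop:degeneration} to the set $D$, with radius $3R$. It gives a function $v$ on the ball $B'\subset T_zX$ of radius $3R$, with $\E(v)\le\E(u)$ and
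\[
 \frac1{\K_u(z)}\le\frac1{\K_v(0)}\le\theta(z)\int_{B'}e^{-v}dV .
\]
By \cite[Theorem~1.2]{DWWZ26} and scaling, the last integral is at most $|B'|\exp(H_n+\E(v)/\Lambda_0)$.
\end{proof}

\section{The sharp logarithmic inequality}\label{sec:log}

We keep the notation of Section~\ref{subsec:smooth}. Our aim is the estimate
\begin{equation}\label{eq:logD}
 \int_\Omega e^{-u}d\mu\le C\exp\left(\frac{\E(u)}\Lambda\right),
 \qquad u\in\HH(D).
\end{equation}
By Lemma~\ref{lem:subext}, it implies \eqref{eq:log}.

\subsection{Trace estimates}
\begin{lemma}\label{lem:trace}
Let $u\in\HH(D)$.
\begin{enumerate}
\item If $u\ge-\lambda$ with $\lambda\geq0$, then $\int_\Omega\K_ue^{-u}d\mu\le C(1+\lambda)^m$.
\item If $u\ge2N\log d$ with $N$ a positive integer, then $\int_\Omega\K_ue^{-u}d\mu\le C_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the space of square integrable holomorphic functions on $D$. Suppose that $\mathcal S\subset\mathcal A$ is a closed subspace of codimension $J$. Split an orthonormal basis for $\|\cdot\|_u$ into a basis of $\mathcal S$ and a basis of its orthogonal complement. Since $\|f\|_0\le\|f\|_u$, this gives
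\begin{equation}\label{eq:split}
 \int_\Omega\K_ue^{-u}d\mu\le J+
 \int_\Omega\ \sup_{0\ne f\in\mathcal S}\frac{|f(z)|^2}{\|f\|_0^2}\ e^{-u(z)}\,d\mu(z).
\end{equation}

By Cartan's Theorem~B, the open mapping theorem and \eqref{eq:sup}, each $f\in\mathcal A$ has a holomorphic extension to $B_R$ that is bounded by $C\|f\|_0$ on $B_{3R/4}$. Let $\hat f$ be the holomorphic function on $B_{3R/4}$ of least $L^2$ norm that agrees with $f$ on $X$. The map $f\mapsto\hat f$ is linear, and $|\hat f|\le C\|f\|_0$ on $B_{R/2}$.

For (i), let $\mathcal S$ consist of those $f$ for which $\hat f$ vanishes to order at least $k=\lceil\lambda\rceil$ at the origin. Then $J\le(k+1)^m$. The Schwarz lemma gives $|f|\le C2^{-k}\|f\|_0$ on $\Omega$, so the last integrand in \eqref{eq:split} is bounded by a constant.

For (ii), require instead that $\hat f$ vanish to order at least $N$ at every point of $\Sigma$. Then $J\le C_N$ and $|f|\le C_Nd^N\|f\|_0$ on $\Omega$. Since $d^{2N}e^{-u}\le1$, the integrand is again bounded.
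\end{proof}

\subsection{Reduction to a logarithmic lower bound}
\begin{lemma}\label{lem:reduction}
There is a positive integer $N$ such that every $u\in\HH(D)$ satisfies
\[
 \int_{\Omega\cap\{u<2N\log d\}}e^{-u}d\mu\le C\exp\left(\frac{\E(u)}\Lambda\right).
\]
\end{lemma}
\begin{proof}
The points of $\Sigma$ are singular, so $\Lambda<\Lambda_0$. Define $q>1$ by $q^{n+1}=\Lambda_0/\Lambda$. With $L$ as in Proposition~\ref{prop:smooth}, choose $N>L/(q-1)$. For integers $j\ge0$, put
\[
 G_j=\Omega\cap\{-j-1\le u<-j\}\cap\{u<2N\log d\},
 \qquad v_j=q\max(u,-j-1).
\]
Then $\E(v_j)/\Lambda_0\le\E(u)/\Lambda$. On $G_j$ we have $e^{-v_j}\ge e^{qj}$ and $d^{2N}\ge e^{-j-1}$. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:trace}(i) give
\[
 c\,e^{-\frac{L(j+1)}{2N}}\,e^{-\E(u)/\Lambda}\,e^{qj}\,\mu(G_j)
 \le\int_\Omega\K_{v_j}e^{-v_j}d\mu\le C(1+j)^m .
\]
Consequently,
\[
 \int_{G_j}e^{-u}d\mu\le e^{j+1}\mu(G_j)
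 \le C(1+j)^me^{-\frac{q-1}2j}\,e^{\E(u)/\Lambda}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{The two-constants argument}
We now spread Theorem~\ref{thm:bergman} from the singular points to all of $\Omega$ without changing the coefficient.

\begin{proposition}\label{prop:spread}
For each positive integer $N$ there is a constant $C_N$ with the following property. If $u\in\HH(D)$ and $u\ge2N\log d$, then
\[
 -\log\K_u(z)\le\frac{\E(u)}\Lambda+C_N,\qquad z\in\Omega .
\]
\end{proposition}
\begin{proof}
Constants in this proof may depend on $N$, but not on $u$ or $z$. Fix $z\in\Omega$ and put $\delta=\K_u(z)$. Since $\Lambda\le\Lambda(x)$, Theorem~\ref{thm:bergman} on $D$ gives
\begin{equation}\label{eq:atx}
 -\log\K_v(x)\le\frac{\E(v)}\Lambda+C,\qquad v\in\HH(D),\quad x\in\Sigma .
\end{equation}
We may thus assume that $z\notin\Sigma$.

\begin{itemize}[leftmargin=1.5em,itemsep=6pt]
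\item \textit{A polynomial lower bound.}
For each $x\in\Sigma$, choose a linear form $l_x$ of norm one with $|l_x(z-x)|=|z-x|$. The polynomial
\[
 f(y)=\prod_{x\in\Sigma}\left(\frac{l_x(y-x)}{2R}\right)^N
\]
satisfies $|f|^2e^{-u}\le1$ on $D$ and $|f(z)|=d(z)^N$. Therefore
\begin{equation}\label{eq:poly}
 \delta\ge\frac{d(z)^{2N}}{\mu(D)} .
\end{equation}
This proves the proposition outside any fixed neighborhood of $\Sigma$. From now on $z$ lies in a small fixed neighborhood of a point $x\in\Sigma$.

\item \textit{A disc through $z$ and $x$.}
Let $\pi:\widetilde X\to X$ be a resolution of singularities, and let $\pi(\tilde z)=z$. By the \L ojasiewicz inequality, the distance from $\tilde z$ to the compact set $\pi^{-1}(x)$ is at most $C|z-x|^\eta$ for a fixed $\eta>0$. Cover $\pi^{-1}(x)$ by finitely many coordinate balls. In one of them, join $\tilde z$ to a nearest point of $\pi^{-1}(x)$ by a complex line, and project a disc of fixed radius in this line to $X$. We obtain a holomorphic map $\gamma$ from a neighborhood of the closed unit disc into a fixed compact set $Q\subset D$, and a point $\zeta$ of the disc, with
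\begin{equation}\label{eq:disc}
 \gamma(0)=z,\qquad\gamma(\zeta)=x,\qquad|\zeta|\le C|z-x|^\eta .
\end{equation}
Let $C_Q\geq1$ be the constant in \eqref{eq:sup}. If $\|f\|_u\le1$, the Schwarz lemma gives $|f(\gamma(\tau))|\le\sqrt\delta+2C_Q|\tau|$. Hence
\begin{equation}\label{eq:small}
 \K_u(\gamma(\tau))\le4\delta\quad\text{for }|\tau|\le\varepsilon,
 \qquad\text{where }\varepsilon=\frac{\sqrt\delta}{2C_Q}\le\frac12 .
\end{equation}
If $|\zeta|\le\varepsilon$, then $\K_u(x)\le4\delta$, and \eqref{eq:atx} finishes the proof. We now assume that $|\zeta|>\varepsilon$.

\item \textit{Harmonic measure.}
Join $v_0=0$ to $v_1=u$ by Lemma~\ref{lem:geodesic}. On the annulus $\varepsilon<|\tau|<1$, put $h(\tau)=\log|\tau|/\log\varepsilon$. The function
\[
 \tau\longmapsto\log\K_{v_{h(\tau)}}(\gamma(\tau))
\]
is subharmonic there and continuous up to the boundary. It is at most $\log(4\delta)$ on the inner circle, by \eqref{eq:small}. It is at most $2\log C_Q$ on the outer circle. With $s=h(\zeta)$, the maximum principle gives
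\[
 \log\K_{v_s}(x)\le s\log(4\delta)+2\log C_Q .
\]
On the other hand, $\E(v_s)\le s\E(u)$. Applying \eqref{eq:atx} to $v_s$ and dividing by $s$, we obtain
\begin{equation}\label{eq:overs}
 -\log(4\delta)\le\frac{\E(u)}\Lambda+\frac Cs .
\end{equation}
Finally, \eqref{eq:poly} and \eqref{eq:disc} yield
\[
 s=\frac{\log(1/|\zeta|)}{\log(1/\varepsilon)}
 \ge\frac{\eta\log(1/|z-x|)-C}{N\log(1/|z-x|)+C}\ge\frac\eta{2N},
\]
provided the neighborhood of $x$ was chosen small enough. Substituting this in \eqref{eq:overs} proves the proposition.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of \eqref{eq:logD}]
Let $N$ be given by Lemma~\ref{lem:reduction}, and put $u'=\max(u,2N\log d)$. Then $u'\in\HH(D)$ and $\E(u')\le\E(u)$. By Proposition~\ref{prop:spread} and Lemma~\ref{lem:trace}(ii),
\[
 \int_\Omega e^{-u'}d\mu
 \le\Bigl(\sup_\Omega\K_{u'}^{-1}\Bigr)\int_\Omega\K_{u'}e^{-u'}d\mu
 \le Ce^{\E(u)/\Lambda}.
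\]
We have $u=u'$ outside $\{u<2N\log d\}$. On that set, Lemma~\ref{lem:reduction} gives the same bound for the integral of $e^{-u}$.
\end{proof}

\begin{remark}
Isolatedness of the singularities enters in two places. It makes the polynomial bound of Proposition~\ref{prop:smooth} available at every point of $\Omega\setminus\Sigma$, and it gives finite codimension in Lemma~\ref{lem:trace}(ii). For nonisolated singularities we obtain only Theorem~\ref{thm:bergman}, with a constant that depends on the point. We do not determine the best additive constant in \eqref{eq:log}.
\end{remark}

\section{Critical volume--capacity and exponential inequalities}\label{sec:exp}

\subsection{Volume--capacity and sublevel estimates}
Let $v$ belong to $\HH(D)$ or to $\E_0(\Omega)$, and let $y>0$. Applying the logarithmic inequality to $\lambda v$ with $\lambda>0$ gives
\[
 \mu(\Omega\cap\{v\le-y\})\le C\exp\left(-\lambda y+\frac{\lambda^{n+1}\E(v)}\Lambda\right).
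\]
Minimizing over $\lambda$ and using \eqref{eq:constants}, we obtain
\begin{equation}\label{eq:weak}
 \mu(\Omega\cap\{v\le-y\})\le
 C\exp\left(-\frac{\beta\,y^{\frac{n+1}n}}{[(n+1)\E(v)]^{\frac1n}}\right).
\end{equation}

\begin{proof}[Proof of \eqref{eq:cap} and Corollary~\ref{cor:sublevel}]
Let $h_K\in\E_0(\Omega)$ be the regularized relative extremal function of $K$. It takes values in $[-1,0]$ and equals $-1$ almost everywhere on $K$. Its Monge--Amp\`ere measure is carried by $K$. Hence $(n+1)\E(h_K)\le\Capa(K,\Omega)$, and \eqref{eq:weak} with $v=h_K$ and $y=1$ gives \eqref{eq:cap}.

If $u\in\E_0(\Omega)$ has mass at most $M$, then so does $v=\max(u,-s)$. Thus $(n+1)\E(v)\le sM$, and \eqref{eq:weak} with $y=s$ proves the corollary for $u$. The estimate passes to decreasing limits.
\end{proof}

\subsection{The exponential inequality}
For $u\in\HH(D)$ and $\varepsilon>0$, put
\[
 M(s)=\int_{\{u<-s\}}(\ddc u)^n+\varepsilon e^{-s},
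 \qquad y(t)=\int_0^tM(s)^{-\frac1n}\,ds .
\]
The following lemma is proved by the envelope argument of \cite[Section~6]{DWWZ26}.

\begin{lemma}\label{lem:layers}
For every $t>0$, we have $\mu(\Omega\cap\{u\le-t\})\le Ce^{-\beta y(t)}$. The constant $C$ is independent of $u$, $\varepsilon$ and $t$.
\end{lemma}
\begin{proof}
Take a partition $0=s_0<\dots<s_k=t$. For $1\le i\le k$ put
\[
 \Delta_i=s_i-s_{i-1},\qquad g_i=M(s_{i-1})^{-\frac1n},\qquad
 f_i=\max\{\min(u+s_{i-1},0),-\Delta_i\}.
\]
Fix $i$. For $b\ge0$, let
\[
 P_b=P\Bigl(\sum_{j<i}g_jf_j+bf_i\Bigr)\in\HH(D).
\]
Let $b<b'$. By (P2), the measure $(\ddc P_{b'})^n$ is carried by the set where $P_{b'}$ meets its obstacle. On this set,
\[
 P_b-P_{b'}\le(b'-b)(-f_i)\le(b'-b)\Delta_i\,\mathbf 1_{\{u<-s_{i-1}\}} .
\]
On the open set $\{u<-s_{i-1}\}$, the obstacle for $P_{b'}$ equals $b'\max(u,-s_i)$ plus a constant. The measures $(\ddc\max(u,-s_i))^n$ and $(\ddc u)^n$ give this open set the same mass, because they agree on its complement and have the same total mass. By \eqref{eq:convex} and (P1),
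\[
 \E(P_{b'})-\E(P_b)\le(b'-b)\,(b')^n\,\Delta_i\,M(s_{i-1}).
\]
Sum this over finer and finer partitions of $[0,g_i]$, and then over $i$. The function $v=P(\sum_ig_if_i)$ therefore satisfies
\[
 (n+1)\E(v)\le\sum_ig_i^{n+1}\Delta_iM(s_{i-1})=\sum_ig_i\Delta_i=:y .
\]
Moreover, $v\le-y$ on $\{u\le-t\}$. By \eqref{eq:weak}, $\mu(\Omega\cap\{u\le-t\})\le Ce^{-\beta y}$. As the mesh of the partition tends to zero, $y$ tends to $y(t)$.
\end{proof}

We recall Moser's lemma \cite{M71}. If $\phi\ge0$ is locally absolutely continuous on $[0,\infty)$, with $\phi(0)=0$ and $\int_0^\infty|\phi'|^{n+1}\le1$, then
\[
 \int_0^\infty\exp\bigl(\phi(\xi)^{\frac{n+1}n}-\xi\bigr)\,d\xi\le C_n .
\]

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:exp}]
Subextension decreases both $u$ and $\E(u)$, so it increases the integrand. By Lemma~\ref{lem:subext}, we may therefore assume that $u\in\HH(D)$. Let $w:[0,\infty)\to[0,\infty)$ be the inverse of the function $y$. It is Lipschitz, and
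\[
 \int_0^\infty(w')^{n+1}dy=\int_0^\infty M(s)\,ds=(n+1)\E(u)+\varepsilon=:I .
\]
Enlarge $C$ so that $C\geq\mu(\Omega)$. By Lemma~\ref{lem:layers} and the layer-cake formula, every nonnegative increasing $C^1$ function $G$ satisfies
\[
 \int_\Omega G(-u)\,d\mu\le C\int_0^\infty G(w(y))\,\beta e^{-\beta y}dy .
\]
Choose $G(t)=\exp(\beta I^{-1/n}t^{(n+1)/n})$. The function
\[
 \phi(\xi)=\beta^{\frac n{n+1}}I^{-\frac1{n+1}}w(\xi/\beta)
\]
satisfies the hypotheses of Moser's lemma. Hence $\int_\Omega G(-u)\,d\mu\le CC_n$. Letting $\varepsilon\to0$ proves the inequality.
\end{proof}

\subsection{Optimality of the coefficients}
The obstruction is the one found in \cite{GT23}; we include the short argument. Suppose that \eqref{eq:cap} holds with $\beta'>0$ in place of $\beta$. Let $x\in\Sigma$, and let $\mathfrak a$ be primary to the maximal ideal at $x$. Choose $f=(f_1,\dots,f_n)$ generating a reduction of $\mathfrak a$. For small $\varepsilon$, the map $f$ is a proper map of degree $e(\mathfrak a)$ from a neighborhood $\Omega_0\Subset\Omega$ of $x$ onto $B_\varepsilon\subset\C^n$.

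The set $K_s=\Omega_0\cap\{|f|^2\le\varepsilon^2e^{-s}\}$ has relative extremal function $\max\{s^{-1}\log(|f|^2/\varepsilon^2),-1\}$ in $\Omega_0$. Therefore
\[
 \Capa(K_s,\Omega)\le\Capa(K_s,\Omega_0)=\left(\frac{2\pi}s\right)^ne(\mathfrak a).
\]
It follows that $\mu(K_s)\le Ce^{-c's}$, where $c'=\beta'/(2\pi e(\mathfrak a)^{1/n})$. So $|f|^{-2c}$ is $\mu$-integrable near $x$ for every $c<c'$, which means that $\lct(\mathfrak a)\ge c'$. Taking the infimum over $\mathfrak a$ and $x$ and using \eqref{eq:nvol}, we obtain $\beta'\le\beta$.

A smaller coefficient in \eqref{eq:log} would improve the constant $\beta$ in \eqref{eq:weak}, and hence in \eqref{eq:cap}. A larger coefficient in Theorem~\ref{thm:exp}, applied to $h_K$, would also improve $\beta$ in \eqref{eq:cap}. Both are thus impossible. This completes the proofs of Theorems~\ref{thm:exp}, \ref{thm:log} and~\ref{thm:cap}.

\end{document}
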